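\documentclass[12pt]{article}
\usepackage{amsmath}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\R}{{\bf R}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{\,{\rm d}}
\renewcommand{\Re}{{\rm Re}\,}
\newcommand{\Proof}{\noindent\underline{Proof}\hskip 0.1in}
\newcommand{\Note}{\medskip\noindent\underline{Note}\hskip 0.1in}

\title{SHORT PROOFS OF NORM BOUNDS FOR\\
QUASI-ORTHOGONAL POLYNOMIALS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We deduce Davies' lower bound for polynomials orthogonal with respect
to a rotated weight from one application of the Schwarz inequality.
A single argument, using no explicit formulae, improves both of his
upper bounds and extends them to non-classical weights. For the
non-self-adjoint harmonic oscillator the parallelogram law yields
both bounds at once, together with the exact rate of growth.
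\end{abstract}

\section{Introduction}

Let $I$ be either $(0,\infty)$ or $\R$. Let the weight $\sigma$ be
analytic in the sector $S=\{z:|\arg z|<\alpha\}$, and also in $-S$ if
$I=\R$. We require $\sigma$ to be positive on $I\setminus\{0\}$, and
$x^n\sigma(zx)$ to lie in $L^2(I)$ for all $n\geq0$ and $z\in S$.
Norms and inner products are those of $L^2(I,\rmd x)$, the latter being
linear in the first variable. We write $p_n$ for the real polynomial of
degree $n$, with positive leading coefficient, such that
\begin{equation}\label{orth}
\|p_n\sigma\|=1,\qquad
\int_I q(x)p_n(x)\sigma(x)^2\rmd x=0\quad\mbox{if }\deg q<n .
\end{equation}
This paper is about the size of
\begin{equation}\label{N}
N_{n,z}=|z|\int_I|p_n(zx)\sigma(zx)|^2\rmd x,\qquad z\in S.
\end{equation}
This is an integral with respect to arc length, so it depends on $z$
only through $\theta=\arg z$.

The motivating example is $\sigma(x)=\rme^{-x^2/2}$ on $\R$, with
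$\alpha=\pi/4$. The functions $\phi_n(x)=z^{1/2}p_n(zx)\sigma(zx)$ are
then the eigenfunctions of
\[
H=-\frac{{\rm d}^2}{{\rm d}x^2}+z^4x^2,
\]
with eigenvalues $\lambda_n=z^2(2n+1)$, and the spectral projection
$P_nf=\langle f,\overline{\phi_n}\rangle\phi_n$ has norm $N_{n,z}$.

Davies \cite{D} proved an exponential lower bound on $N_{n,z}$ for a
general class of weights, and exponential upper bounds for the Laguerre
and Hermite weights. For the oscillator the exact rate was then found
by Davies and Kuijlaars \cite{DK}. Henry \cite{H} obtained complete
asymptotic expansions by the complex WKB method, and Viola \cite{V}
treated quadratic operators in higher dimensions. The shortest
derivation of the rate that we know is in \cite[Appendix B]{KSTV}. It
uses a tabulated integral, pointed out by Bagarello \cite{B}, to express
$\|P_n\|$ by means of a Legendre polynomial, and then applies the
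Laplace--Heine formula. For general weights we know of no proof of the
lower bound simpler than the original one.

That lower bound is the main theorem of \cite{D}. Its hypothesis is that
\begin{equation}\label{basic}
|\sigma(\rme^{i\theta}x)|\geq c_\theta\,\sigma(s_\theta x)
\qquad\mbox{for all }x\in I\setminus\{0\},
\end{equation}
where $c_\theta>0$ and $0<s_\theta<1$. Davies rescales the integral,
expands a dilate of $p_n$ in terms of $p_0,\dots,p_n$, applies
Parseval's identity and discards all the terms but one. In Section 2 we
replace these steps by testing against a single function. His proof is
already short, and ours keeps his choice of scale and his use of the
leading coefficient, so the saving here is modest.

The saving is much greater for the two-sided estimates. In Section 3
one argument replaces the two separate calculations of upper bounds in
\cite{D}, and with them the explicit coefficients, the Gamma integrals
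and Stirling's formula. In Section 4 we obtain both bounds for the
oscillator, and the rate of \cite{DK}, without integral tables or
asymptotic formulae. These three sections can be read independently.
Section 5 compares the constants.

\section{The Lower Bound}

\begin{theorem}[{\cite[Theorem 1]{D}}]\label{main}
If $z\in S$ and (\ref{basic}) holds for $\theta=\arg z$, then
\[
N_{n,z}\geq c_\theta^2\,s_\theta^{-2n-1}\qquad\mbox{for all }n\geq0.
\]
\end{theorem}

\Proof Put $w=\rme^{i\theta}/s_\theta$, so that (\ref{basic}) reads
$c_\theta\sigma(x)\leq|\sigma(wx)|$. Since $p_n(wx)-w^np_n(x)$ has
degree less than $n$, (\ref{orth}) and the Schwarz inequality give
\[
c_\theta^2s_\theta^{-2n}
=\left|\int_I p_n(wx)\,c_\theta\sigma(x)\cdot p_n(x)\sigma(x)\rmd x\right|^2
\leq\int_I|p_n(wx)\sigma(wx)|^2\rmd x=s_\theta N_{n,z}.
\]

\Note Because no orthogonal expansion is made, the proof is not tied to
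the $L^2$ norm. If $1\leq a,b\leq\infty$ and $1/a+1/b=1$, then
H\"older's inequality, applied to the same integral, gives
\[
\|p_n(w\,\cdot)\sigma(w\,\cdot)\|_{a}\,\|p_n\sigma\|_{b}
\geq c_\theta s_\theta^{-n}.
\]

\section{The Upper Bound}

We regard $p_n(vx)\sigma(x)$ as a polynomial in the parameter $v$. If
$\sigma$ is decreasing then its norm is easy to control for $0<v\leq1$.
The following classical inequality of Bernstein \cite[p.~101]{DL}
carries this control over to complex $v$.

\begin{lemma}\label{bern}
If $Q$ is a polynomial of degree at most $d$ and $|Q|\leq K$ on
$[-1,1]$, then $|Q(w)|\leq K(|w|+|w^2-1|^{1/2})^d$ for all complex $w$.
\end{lemma}

\Proof The polynomial $\zeta^dQ((\zeta+\zeta^{-1})/2)$ is bounded by $K$
on the unit circle, and hence on the closed unit disc. The numbers
$w\pm\sqrt{w^2-1}$ have product $1$, so one of them, $\zeta$, lies in
that disc and the other is $\zeta^{-1}$. Therefore
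$|Q(w)|\leq K|\zeta^{-1}|^d$, which implies the stated bound.

\begin{theorem}\label{upper}
Let $z\in S$ and $\theta=\arg z$. Suppose that there exist $C,K,t>0$
and an integer $m\geq0$ such that
\[
|\sigma(\rme^{i\theta}x)|\leq C\sigma(tx),\qquad
v^m\sigma(x/v)^2\leq K\sigma(x)^2
\]
for all $x\in I\setminus\{0\}$ and $0<v\leq1$. Put
$w=\rme^{i\theta}/t$ and $d=2n+m+1$. Then
\begin{equation}\label{up1}
N_{n,z}\leq C^2Kt^m\left(|w|^{1/2}+|w-1|^{1/2}\right)^{2d}.
\end{equation}
If $I=\R$ and $\sigma$ is even, then also
\begin{equation}\label{up2}
N_{n,z}\leq C^2Kt^m\left(|w|+|w^2-1|^{1/2}\right)^{d}.
\end{equation}
\end{theorem}

\Proof Put $F_v(x)=p_n(vx)\sigma(x)$ and $g=F_w/\|F_w\|$. Then
\[
Q(v)=v^{m+1}\langle F_v,g\rangle^2
\]
is a polynomial of degree at most $d$. Since
$|\sigma(wx)|\leq C\sigma(x)$, we have
\[
N_{n,z}\leq C^2|w|\,\|F_w\|^2=C^2t^m|Q(w)|.
\]
On the other hand, if $0<v\leq1$ then
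\[
|Q(v)|\leq v^{m+1}\|F_v\|^2=v^m\int_Ip_n(x)^2\sigma(x/v)^2\rmd x\leq K.
\]
We obtain (\ref{up1}) by applying Lemma~\ref{bern} to $Q(u^2)$ at
$u=w^{1/2}$. In the even case $\|F_{-v}\|=\|F_v\|$, so $|Q|\leq K$ on
$[-1,1]$, and the lemma applied to $Q$ itself gives (\ref{up2}).

\medskip
For the Laguerre weight $\sigma(x)=\rme^{-x/2}$ on $(0,\infty)$, with
$|\theta|<\pi/2$, we take $C=K=1$, $m=0$ and $t=s_\theta=\cos\theta$.
Then $w-1=i\tan\theta$, and (\ref{up1}) becomes
\[
N_{n,z}\leq\left(1+|\sin\theta|^{1/2}\right)^{4n+2}s_\theta^{-2n-1}.
\]
Replacing the bracket by $2$ gives exactly \cite[Theorem 3]{D}.

For the Hermite weight $\sigma(x)=\rme^{-x^2/2}$ on $\R$, with
$|\theta|<\pi/4$, we take $C=K=1$, $m=0$ and
$t=s_\theta=(\cos2\theta)^{1/2}$. Then $w^2-1=i\tan2\theta$, and
(\ref{up2}) becomes
\begin{equation}\label{herm}
N_{n,z}\leq\left(1+|\sin2\theta|^{1/2}\right)^{2n+1}s_\theta^{-2n-1}
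\end{equation}
for odd and even $n$ alike. In particular
$N_{2n,z}\leq2^{4n+1}s_\theta^{-4n-1}$, which is smaller than the bound
of \cite[Theorem 5]{D} by the factor $2\pi(n+1)^{1/2}$.

\Note Theorem~\ref{upper} also covers the two families of weights on
$(0,\infty)$ which are used in \cite{D} to illustrate the lower bound.
If $\sigma(x)=x^{\gamma/2}\rme^{-x^\beta}$, where $\gamma>-1$, $\beta>0$
and $|\theta|<\pi/(2\beta)$, we take
\[
t=(\cos\beta\theta)^{1/\beta},\qquad C=t^{-\gamma/2},\qquad K=1,\qquad
m\geq\max(\gamma,0).
\]
Next let $\sigma=\rme^{-V}$, where $V$ is a real polynomial of degree
$k\geq1$ with positive leading coefficient, and let $|\theta|<\pi/(2k)$.
Any $t>0$ with $t^k<\cos k\theta$ will do, because
$\Re V(\rme^{i\theta}x)-V(tx)$ is then bounded below for $x>0$. The
second hypothesis holds with $m=0$ and
$\log K=2\int_0^\infty\max(-V',0)\rmd x$.

\section{The Spectral Expansion}

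For the oscillator there is a still more direct route to both bounds.
We fix $z$ with $|\theta|<\pi/4$, write $N_n=\|P_n\|=N_{n,z}$, and put
\[
a=\sec2\theta,\qquad\rho=\sec2\theta+|\tan2\theta|,
\]
so that $1\leq a\leq\rho$ and $\rho+\rho^{-1}=2a$.

\begin{theorem}\label{osc}
The ratios $r_n=N_{n+1}/N_n$ form a non-decreasing sequence with first
term $a$ and limit $\rho$. Moreover
\[
a^{n+1/2}\leq\|P_n\|\leq a^{1/2}\rho^n\qquad\mbox{for all }n\geq0.
\]
\end{theorem}

\Proof We may assume that $|z|=1$. The standard ladder relations for the
Hermite functions, evaluated at $zx$, state that
\[
zx\phi_n-z^{-1}\phi_n'=\sqrt{2n+2}\,\phi_{n+1},\qquad
zx\phi_n+z^{-1}\phi_n'=\sqrt{2n}\,\phi_{n-1},
\]
where we put $\phi_{-1}=0$ and $N_{-1}=0$. Since $N_n=\|\phi_n\|^2$, we
have
\begin{equation}\label{rec}
(n+1)N_{n+1}+nN_{n-1}=\|x\phi_n\|^2+\|\phi_n'\|^2=(2n+1)\,aN_n .
\end{equation}
The first equality is the parallelogram law, and the second comes from
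taking real parts in
\[
z^{-2}\|\phi_n'\|^2+z^2\|x\phi_n\|^2
=z^{-2}\langle H\phi_n,\phi_n\rangle=(2n+1)N_n.
\]
Thus $r_0=a$ and
\[
r_n=a+\frac{n}{n+1}\left(a-\frac1{r_{n-1}}\right),\qquad n\geq1.
\]
If $r_{n-1}\in[a,\rho]$ then the bracket lies in $[0,\rho-a]$, so
$r_n\in[a,\rho]$ for all $n$ by induction. In particular $r_1\geq r_0$.
On this range the right-hand side is non-decreasing in both $n$ and
$r_{n-1}$, so a second induction shows that $r_{n+1}\geq r_n$. The limit
$r\geq1$ satisfies $r+r^{-1}=2a$, and therefore equals $\rho$. The
bounds follow because
$N_0=\pi^{-1/2}\int_\R\rme^{-x^2/a}\rmd x=a^{1/2}$.

\medskip
The lower bound is precisely that of Theorem~\ref{main} for this weight,
and the upper bound has the best possible exponential rate. By the ratio
test the series $\sum_{n\geq0}\rme^{-\lambda_nt}P_n$ converges in norm
for $t>t_z$ and diverges for $0\leq t<t_z$, where
\[
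t_z=\frac{\log(\sec2\theta+|\tan2\theta|)}{2|z|^2\cos2\theta}.
\]

\Note The values of $\rho$ and $t_z$ are due to Davies and Kuijlaars
\cite{DK}. Equation (\ref{rec}) is the recurrence of the Legendre
polynomials ${\cal P}_n$, so it also proves the known formula
$\|P_n\|=a^{1/2}{\cal P}_n(a)$ of \cite{B,KSTV}. The rotated ladder
operators appear in \cite{B}, and the quadratic form identity is a
standard tool, used for example in \cite{KS}. Our contribution in this
section is only to combine them in (\ref{rec}).

\section{Numerical Results}

Davies computed $\sigma_n(\theta)=(\|P_n\|/\|P_{n-2}\|)^{1/2}$ and
observed that it seemed to increase with $n$. Theorem~\ref{osc} confirms
this, since $\sigma_n(\theta)^2=r_{n-1}r_{n-2}$. Table 1 places his
values for $n=100$ beside the exponential rates given by the various
bounds. The column $a$, rounded down, comes from Theorem~\ref{main}. The
last three columns, rounded up, come from Theorem~\ref{osc}, from
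(\ref{herm}) and from \cite[Theorem 5]{D} respectively. The angles in
the table of \cite{D} are to be read as multiples of $\pi$.

\[
\begin{array}{cccccc}
\theta/\pi&a&\sigma_{100}(\theta)&\rho&(1+|\sin2\theta|^{1/2})^2a&4a\\
\hline
0.025&1.012&1.165&1.171&1.972&4.050\\
0.05&1.051&1.369&1.377&2.546&4.206\\
0.1&1.236&1.953&1.963&3.858&4.945\\
0.15&1.701&3.062&3.078&6.139&6.806\\
0.2&3.236&6.282&6.314&12.626&12.945
\end{array}
\]
\begin{center}
Table 1
\end{center}

\end{document}
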